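\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\RR}{\mathbb R}
\newcommand{\bfE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A limit to the analogy between sampling and optimization:\\
lower bounds when minimization is free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether sampling from a log-concave density $\pi\propto e^{-f}$ becomes easy when optimization is free. The sampler may request the exact minimizer of $f+g$ for any convex function $g$, and may send polynomially many such requests at once. We show that, for $m$-strongly convex potentials on $\RR^p$ with condition number $\kappa$, it still needs $\min(\sqrt\kappa,p^{1/3})$ rounds, up to logarithmic factors. With fewer rounds, no algorithm improves by more than a constant factor on the worst-case Wasserstein error of returning the mode. The same bound holds for estimating the mean of $\pi$, and for estimating its normalizing constant within a factor exponential in $p$. As a consequence, proximal and projected Langevin methods need polynomially many steps in settings where their optimization counterparts need one. We also obtain a lower bound for the uniform distribution on a convex body.
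\end{abstract}

\section{Introduction}

Let $f:\RR^p\to\RR$ be a convex function such that $Z=\int e^{-f}$ is finite, and let $\pi=e^{-f}/Z$. Two points are attached to $f$, the mode and the mean:
\[
\theta^*\in\argmin_{\theta\in\RR^p}f(\theta),\qquad
\bar\theta=\int_{\RR^p}\theta\,\pi(\theta)\,d\theta .
\]
The first is computed by optimization and the second by sampling. Dalalyan \cite{Dal} showed that the guarantees of Langevin Monte Carlo turn into those of gradient descent as the temperature tends to zero. He asked how far the analogy goes, in particular for accelerated methods, second-order methods and convex bodies. Much of it has since been confirmed. Kinetic dynamics converge at the accelerated rate \cite{Lu,MSWW}, and an algorithm achieves this rate from a warm start \cite{CCLZ}. For well-conditioned potentials, $p^{o(1)}$ gradient evaluations suffice \cite{OAI,Guo}.

These results suggest that the difficulty of log-concave sampling might lie entirely in an underlying optimization problem. Many samplers are built on this idea and call a solver in their inner loop. Examples are proximal and implicit Langevin methods \cite{Per,DMP,HSR}, projected Langevin Monte Carlo \cite{BEL}, sampling by perturbation and minimization \cite{PY}, and implementations of the proximal sampler \cite{LST}. We show that no algorithm of this kind can remove the effect of ill-conditioning or of constraints, even if its solver is exact and instantaneous.

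For $0<m\le M\le\infty$, let $\cF_{m,M}$ be the set of differentiable functions $f$ such that $f(0)=0$, $\nabla f(0)=0$, and
\begin{equation}\label{class}
\theta\mapsto f(\theta)-\tfrac m2\|\theta\|^2\ \text{ is convex},\qquad
\nabla f\ \text{ is $M$-Lipschitz}.
\end{equation}
The second condition is void if $M=\infty$. Here $\|\cdot\|$ is the Euclidean norm, or the operator norm of a matrix, and $\kappa=M/m$. The mode $\theta^*=0$ is known in advance.

Call $g:\RR^p\to\RR\cup\{+\infty\}$ \emph{admissible} if $g+\frac m2\|\cdot\|^2$ is proper, closed and strongly convex. Every proper closed convex function is admissible. The \emph{minimization oracle} receives an admissible $g$ and returns
\begin{equation}\label{oracle}
\theta_g=\argmin_{\theta\in\RR^p}\{f(\theta)+g(\theta)\},
\end{equation}
together with the germ of $f$ at $\theta_g$. The germ contains the value, the gradient, and any higher derivative that exists. Taking for $g$ the indicator of a point gives the usual oracles of all orders. Other choices give proximal steps of any size and in any metric, mirror steps, evaluations of the convex conjugate, and minimization over a ball or a subspace.

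An \emph{$(N,K)$-algorithm} is a randomized procedure that makes at most $N$ calls, grouped in at most $K$ rounds. The calls of a round may depend on all answers from earlier rounds. Computation is unrestricted. A sequential method with $K$ calls is a $(K,K)$-algorithm.

We measure the error in the total-variation distance $D_{\rm TV}$ and in the Wasserstein distance
\[
W_2(\nu,\pi)=\inf\big\{(\bfE\|\vartheta-\vartheta'\|^2)^{1/2}:\ \vartheta\sim\nu,\ \vartheta'\sim\pi\big\}.
\]
Integration by parts gives $m\int\|\theta\|^2d\pi\le\int\theta^\top\nabla f\,d\pi=p$. Hence the algorithm that makes no call and returns the mode satisfies
\begin{equation}\label{trivial}
\|\theta^*-\bar\theta\|\le W_2(\delta_{\theta^*},\pi)\le(p/m)^{1/2}.
\end{equation}
Throughout, $c$ and $C$ are positive absolute constants whose values may change from line to line.

\section{Lower bounds for the Wasserstein distance}

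Our main result is that \eqref{trivial} cannot be substantially improved in fewer than polynomially many rounds.

\begin{theorem}\label{thOne}
There are absolute constants $c,C>0$ with the following property. Set
\[
T=\min\Big\{\sqrt{\kappa},\ \Big(\frac{p}{\log(Np)}\Big)^{1/3}\Big\},
\]
and assume that $T\ge C$ and $K\le cT/\log T$.
\begin{enumerate}
\item[\rm(a)] For every $(N,K)$-algorithm with output $\vartheta\in\RR^p$, there is $f\in\cF_{m,M}$ for which the law $\nu$ of $\vartheta$ satisfies
\[
W_2(\nu,\pi)\ge c\,(p/m)^{1/2},\qquad D_{\rm TV}(\nu,\pi)\ge1-1/p .
\]
For the same $f$, we have $\|\vartheta-\bar\theta\|\ge c\,(p/m)^{1/2}$ with probability at least $1-1/p$.
\item[\rm(b)] For every $(N,K)$-algorithm with output $\hat Z>0$, there is $f\in\cF_{m,M}$ for which $|\log(\hat Z/Z)|\ge p/100$ with probability at least $1/3$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{secProof}. For sequential algorithms, the theorem gives a lower bound of $c\sqrt\kappa/\log\kappa$ calls as soon as $p\ge C\kappa^{3/2}\log\kappa$. Up to the logarithm, this is the dependence on $\kappa$ of accelerated methods that use only gradients.

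The closest earlier results are lower bounds for local oracles. Chewi, de Dios Pont, Li, Lu and Narayanan \cite{CDLLN} proved that sampling needs $\min(\sqrt\kappa\log p,p)$ gradient evaluations, up to logarithmic factors. Zhou and Suzuki \cite{ZS} sharpened this bound. Dogariu \cite{Dog} proved a lower bound logarithmic in $p$ on the number of parallel rounds, for fixed $\kappa$ and for oracles that return all derivatives. Theorem~\ref{thOne} compares with these results as follows.
\begin{enumerate}
\item[i)] The bounds of \cite{CDLLN,ZS} are proved for Gaussian targets, and they disappear under the oracle \eqref{oracle}. Indeed, if $f(\theta)=\frac12\theta^\top A\theta$, one call returns $(A+\lambda I)^{-1}\xi$ for any $\lambda\ge0$ and $\xi$. Rational approximation of the inverse square root \cite{HHT} then gives $A^{-1/2}\xi$ to high accuracy from polylogarithmically many calls in a single round.
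\item[ii)] To our knowledge, Theorem~\ref{thOne} is the first polynomial lower bound for log-concave sampling that holds when the minimization problems \eqref{oracle} are solved for free. We know of no such bound even for the Euclidean proximal oracle.
\item[iii)] The theorem applies at a constant multiple of the trivial accuracy \eqref{trivial}, and to parallel algorithms. In exchange, it needs a larger dimension than \cite{CDLLN,ZS} and loses logarithmic factors.
\end{enumerate}

\begin{remark}
The convexity requirement on $g$ is essential. If $g$ may be an arbitrary random function, the minimizer of $f+g$ for a suitable Gumbel perturbation is an exact sample from $\pi$ \cite{MTM}. Thus one nonconvex perturbation suffices, while polynomially many convex perturbations, chosen over fewer than $cT/\log T$ rounds, do not.
\end{remark}

\section{Relation with optimization}

Let $\pi_\tau\propto e^{-f/\tau}$. With step-size $\tau/M$, the $K$-th iterate of Langevin Monte Carlo satisfies \cite[Section~3]{Dal}
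\[
W_2(\nu_K,\pi_\tau)\le(1-1/\kappa)^K\,W_2(\nu_0,\pi_\tau)+2\kappa\,(p\tau/M)^{1/2}.
\]
The first term is an optimization error, and the second vanishes with the temperature. A minimization oracle solves the problem at $\tau=0$ in one call. It does not help with the error of order $\sqrt\tau$. Indeed, applying Theorem~\ref{thOne} and \eqref{trivial} to $f/\tau$ gives, under the assumptions of the theorem and for every $\tau>0$,
\[
c\,(p\tau/m)^{1/2}\ \le\ \inf_{(N,K)\text{-algorithms}}\ \sup_{f\in\cF_{m,M}}W_2(\nu,\pi_\tau)\ \le\ (p\tau/m)^{1/2}.
\]

The gap is widest for composite potentials $f=\frac12\|\cdot\|^2+h$, where $h$ is convex and is accessed through its proximal map. One proximal step minimizes such a function, whatever $h$ is. A proximal step for $h$ of any size is an admissible call for $f$. Theorem~\ref{thOne} with $m=1$ and $M=\infty$ therefore gives the following.

\begin{corollary}\label{cor}
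Let $p\ge C$. Suppose that, for every convex $h$, an algorithm samples from the density proportional to $\exp(-\frac12\|\theta\|^2-h(\theta))$ with total-variation error at most $1/2$. If it accesses $h$ through values, subgradients and proximal maps, then it makes at least $c\,p^{1/3}/(\log p)^{4/3}$ calls in the worst case.
\end{corollary}

This sampling problem is the restricted Gaussian oracle, which is assumed in \cite{LST,LC} as the counterpart of the proximal map. The corollary shows that it cannot in general be simulated by a subpolynomial number of proximal steps. It also shows that the $p^{o(1)}$ complexity of \cite{OAI} does not extend to composite potentials with proximal access.

We now explain informally where the gap comes from. The hard potential is essentially the convex envelope of $n+1$ quadratic functions. Its sublevel sets resemble convex hulls of ellipsoids $E_0,\dots,E_n$. Each $E_j$ is elongated along its own random subspace, of dimension of order $p/n$, and the centers form a random walk. A Minkowski average of a constant fraction of the ellipsoids is elongated in a constant fraction of all directions. Its volume is exponentially larger than that of an average of a few of them. A typical sample therefore involves many ellipsoids.

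The solution of a convex program is a convex combination of points of the $E_j$, all supported by one hyperplane. Consider the ellipsoids that were not known when the program was posed. We show that their weights in this combination decrease geometrically, and vanish after $O(\log n)$ terms. Each round therefore reveals only $O(\log n)$ new ellipsoids.

The conjugate of our potential is a maximum of random functions with decreasing offsets. This way of hiding information goes back to Nemirovski \cite{Nem}. Related constructions give lower bounds for optimization with componentwise proximal oracles \cite{WS} and with ball oracles \cite{Car}. To handle an arbitrary $g$ we use Gaussian widths of sublevel sets, in the spirit of Gordon \cite{Gor} and Chatterjee \cite{Cha}.

\section{Lower bounds for convex bodies}

Projected Langevin Monte Carlo \cite{BEL} differs from Hit-and-Run in its access to the body: it solves a convex program at each step. Dalalyan \cite{Dal} asked for a theoretical comparison of the two methods. The next result limits what any method can gain from such access.

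Let $\cC\subset\RR^p$ be a convex body that contains the unit ball and is contained in the ball of radius $p$, both centered at the origin. A \emph{$\delta$-oracle} for $\cC$ answers membership and separation queries. Given any convex $1$-Lipschitz function $g:\RR^p\to\RR$, it also returns a point $\theta\in\cC$ with $g(\theta)\le\min_\cC g+\delta$. This includes projection and linear optimization. As usual, an algorithm has to work with every valid oracle.

\begin{theorem}\label{thTwo}
Let $\delta\in(0,1]$ and $T=(p/\log(Np/\delta))^{1/3}$. Assume that $T\ge C$. Consider any randomized algorithm that makes at most $N$ calls to a $\delta$-oracle, in at most $cT/\log T$ rounds.
\begin{enumerate}
\item[\rm(a)] If it returns a point, there are a body and an oracle for which the law of this point is at total-variation distance at least $1-1/p$ from the uniform law on $\cC$.
\item[\rm(b)] If it returns an estimate of $\vol(\cC)$, there are a body and an oracle for which the estimate is off by a factor at least $e^{cp}$ with probability at least $1/3$.
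\end{enumerate}
\end{theorem}

The precision enters only through its logarithm. For instance, with $N=1/\delta=e^{\sqrt p}$, one still needs $c\,p^{1/6}/\log p$ rounds.

\section{Discussion and outlook}

Log-concave sampling has a sequential cost that remains when every convex perturbation of the potential can be minimized at once. This cost comes from comparing volumes. It is polynomial in the condition number, and polynomial in the dimension for composite or constrained targets.

We do not prove matching upper bounds, and we do not know whether the exponent $1/3$ can be raised. Our results also do not show that sampling needs polynomially more \emph{gradient} evaluations than optimization, since both problems have lower bounds of order $\sqrt\kappa$ in that model.

The oracle \eqref{oracle} involves one copy of $f$. Programs that couple several copies, such as minimizing $f(\theta)+f(\theta')+g(\theta,\theta')$, are outside the model. They can reward the distance between two points while leaving their midpoint free, and we expect that they defeat our construction. It would be interesting to know what such programs can do for general targets.

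\section{Proofs}\label{secProof}

Both theorems rest on one random potential. We construct it and state three lemmas, then deduce the theorems, and finally prove the lemmas.

For a compact set $U\subset\RR^p$, let $\mathsf w(U)=\bfE\max_{y\in U}v^\top y$, where $v$ is standard Gaussian. We use the matrix deviation inequality \cite{LMPV} in the following form. There is an absolute constant $C_0\ge1$ such that, if $G$ is a $p\times d$ standard Gaussian matrix, $U$ lies in the centered ball of radius $\rho$, and $\Lambda\ge1$, then
\begin{equation}\label{dev}
\max_{y\in U}\big|\,\|G^\top y\|-\sqrt d\,\|y\|\,\big|\le C_0\big(\mathsf w(U)+\rho\sqrt\Lambda\big)
\end{equation}
with probability at least $1-2e^{-\Lambda}$.

Set $\Lambda=8\log(Np)$. Let $n$ be a multiple of $64$ such that
\begin{equation}\label{size}
n\ge C_1,\qquad p\ge C_1n^3\Lambda,
\end{equation}
where $C_1$ is a sufficiently large absolute constant. Define
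\begin{equation}\label{par}
d=\Big\lfloor\frac p{16n}\Big\rfloor,\quad
\rho=3\sqrt p,\quad
s=\frac{3C_0\rho}{\sqrt d},\quad
b=\frac p{1000\,n},\quad
m=\frac1{2000\,s^2n},\quad
r=\sqrt{p/m}.
\end{equation}
Then $p/17\le nd\le p/16$. Up to absolute constants, $s^2$ is $n$, $m$ is $n^{-2}$, and $r$ is $n\sqrt p$.

Let $G_0,\dots,G_n\in\RR^{p\times d}$ and $v_1,\dots,v_n\in\RR^p$ have independent standard Gaussian entries. Let $\mathscr F_i$ be the $\sigma$-algebra generated by those of index at most $i$. Set $z_0=0$ and
\[
A_j=\frac1dG_jG_j^\top,\qquad z_j=s(v_1+\dots+v_j),\qquad
\varphi_j(y)=\tfrac12y^\top(I+A_j)y+z_j^\top y-jb .
\]
With $B=\{y:\|y\|\le\rho\}$, define for $0\le i\le n$
\begin{equation}\label{pot}
F_i(\theta)=\max_{y\in B}\Big\{\theta^\top y-\max_{0\le j\le i}\varphi_j(y)\Big\},\qquad
f_i(\theta)=F_i(\theta)+\frac m2\|\theta\|^2 .
\end{equation}
The hard potential is $f=f_n$. We compare it with its truncation $f^-=f_{n/64}$. Their normalizing constants are denoted by $Z$ and $Z^-$.

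The function $F_i$ is the conjugate of a $1$-strongly convex function. It is therefore convex, its gradient is $1$-Lipschitz, and $\nabla F_i(\theta)$ is the maximizer in \eqref{pot}. Taking $y=0$ shows that $F_i\ge0$, and $\varphi_0\ge0$ shows that $F_i(0)=0$. Hence $f_i\in\cF_{m,1+m}$.

We call $j\le i$ \emph{active} at $y$ if it attains the inner maximum in \eqref{pot}. At $y=\nabla F_i(\theta)$, the optimality condition provides a probability vector $w=(w_0,\dots,w_n)$, supported on active indices, such that
\begin{equation}\label{kkt}
\theta-\sum_jw_j\nabla\varphi_j(y)\ \text{ belongs to the normal cone of $B$ at $y$}.
\end{equation}
For any probability vector $w$ we write $t_j=\sum_{l\ge j}w_l$.

Let $V$ be the matrix with columns $v_1,\dots,v_n$. Let $\Omega$ be the event on which
\begin{itemize}
\item $\|G_j\|\le2\sqrt p$ and $\tr A_j\le2p$ for all $j$;
\item the $nd$ singular values of $[G_1,\dots,G_n]$ are at least $\sqrt p/2$;
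\item $\|V^\top V/p-I\|\le10^{-4}$.
\end{itemize}
For $k\le p$, the singular values of a $p\times k$ standard Gaussian matrix lie within $\sqrt k+u$ of $\sqrt p$ with probability at least $1-2e^{-u^2/2}$ \cite{DS}. Hence $\Omega$ has probability at least $1-e^{-cp}$. On $\Omega$,
\begin{equation}\label{norms}
\|A_j\|\le68n,\qquad\|z_j\|\le s\sqrt{2pn}\le r .
\end{equation}

Finally, let $e$ be the unit vector in the direction of $\sum_{n/64<j\le n/32}v_j$. It is uniform on the sphere and independent of $f^-$. Set
\[
\cA=\{\theta:\ \|\theta\|\le2r,\ e^\top\theta\ge10^{-6}r\},\qquad
\ell=2+\lceil4\log_2n\rceil .
\]
The first lemma locates the mass of $\pi\propto e^{-f}$. The other two show that the oracle reveals $f$ slowly.

\begin{lem}\label{lemA}
We have $\pi(f>2p)\le e^{-p/4}$. On $\Omega$, we also have $\pi(\cA)\ge1-e^{-p/50}$ and $Z^-\le e^{-p/50}Z$.
\end{lem}

\begin{lem}\label{lemB}
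Let $g$ be admissible and $\mathscr F_i$-measurable, where $i+\ell\le n$. On $\Omega$, outside an event of probability at most $p^6e^{-\Lambda}$, the oracle gives the same answer to $g$ for all the potentials $f_{i+\ell},\dots,f_n$.
\end{lem}

\begin{lem}\label{lemC}
If $K\le n/(64\ell)$, then with probability at least $1-2p^{-2}$, the event $\Omega$ holds and a given $(N,K)$-algorithm receives the same answers on $f$ and on $f^-$. Both runs use the same internal randomness.
\end{lem}

We record one more fact. Let $\vartheta$ be independent of $e$. By concentration on the sphere, $e^\top\vartheta\le10^{-7}\|\vartheta\|$ with probability at least $1-e^{-cp}$. Treating the cases $\|\vartheta\|\le3r$ and $\|\vartheta\|>3r$ separately, we get on this event
\begin{equation}\label{far}
\dist(\vartheta,\cA)\ge7\cdot10^{-7}\,r .
\end{equation}

\subsection{Proof of Theorem~\ref{thOne}}

Let $n$ be the largest multiple of $64$ below $c_1T$, with $c_1$ a small absolute constant. For suitable constants in the theorem, \eqref{size} holds, $K\le n/(64\ell)$, and the potentials \eqref{pot} have condition number at most $\kappa$. The claims are invariant under dilations of $\RR^p$, so we may assume that $m$ has the value given in \eqref{par}.

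The output of the algorithm on $f^-$ is independent of $e$. By Lemma~\ref{lemC}, with probability at least $1-3p^{-2}$, the event $\Omega$ holds and the output on $f$ satisfies \eqref{far}. We can therefore fix a realization in $\Omega$ for which \eqref{far} has probability at least $1-3p^{-2}$ over the internal randomness.

Since $\pi(\cA)\ge1-e^{-p/50}$, this gives $D_{\rm TV}(\nu,\pi)\ge1-1/p$. Under any coupling of $\nu$ and $\pi$, the two points are at distance at least $7\cdot10^{-7}r$ with probability at least $1-1/p$. This gives the bound on $W_2$. As $\cA$ is convex, the Jensen and Cauchy--Schwarz inequalities and \eqref{trivial} yield
\[
\dist(\bar\theta,\cA)\le\int_{\cA^c}(\|\theta\|+2r)\,d\pi\le3re^{-p/100}.
\]
Together with \eqref{far}, this completes the proof of (a).

For (b), fix a realization in $\Omega$ for which the two runs coincide with probability at least $1-2p^{-2}$. By Lemma~\ref{lemA}, $\log Z-\log Z^-\ge p/50$. A common output $\log\hat Z$ is therefore at distance at least $p/100$ from one of these two numbers. For one of the two potentials, this happens with probability at least $1/3$.\qed

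\subsection{Proof of Theorem~\ref{thTwo}}

For an integer $E\in[1,2p]$, let $\cC_E=\{f\le E\}$ and $\cC_E^-=\{f^-\le E\}$. Both potentials lie between $\frac m2\|\theta\|^2$ and $\|\theta\|^2$, and $2r\le p$. So these bodies satisfy the required inclusions.

We first simulate a $\delta$-oracle for $\cC_E$ by one round of calls to \eqref{oracle}. Membership and separation need only the value and the gradient of $f$ at a point. Now let $g$ be convex and $1$-Lipschitz, and set $\eta=\delta/(2p)$. For $\lambda=\eta,2\eta,\dots,\lceil p/\eta\rceil\eta$, request the minimizer $\theta_\lambda$ of $f+g/\lambda$. By its optimality,
\begin{equation}\label{lag}
g(\theta_\lambda)-\min_{\cC_E}g\le\lambda\big(E-f(\theta_\lambda)\big).
\end{equation}
For the largest $\lambda$ we have $\|\nabla f(\theta_\lambda)\|\le1/p$, so $f(\theta_\lambda)\le1/(2mp^2)\le E$.

Let $\lambda$ be the smallest grid value with $f(\theta_\lambda)\le E$. If $\lambda=\eta$, return $\theta_\lambda$; its error is at most $\eta E\le\delta$. Otherwise choose $a\in[0,1)$ such that $(1-a)f(\theta_\lambda)+af(\theta_{\lambda-\eta})=E$, and return $(1-a)\theta_\lambda+a\theta_{\lambda-\eta}$. This point lies in $\cC_E$. By \eqref{lag} and convexity, its error is at most $\eta(1-a)(E-f(\theta_\lambda))\le\delta$. The same construction applies to $f^-$.

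Run the given algorithm with these oracles for all $2p$ values of $E$ in parallel. This uses the same number of rounds and at most $N'=6Np^3/\delta$ calls to \eqref{oracle}. Choose $n$ as in the previous proof, with $N'$ in place of $N$. By Lemma~\ref{lemC} and a union bound, there is a realization in $\Omega$ with the following property. With probability at least $1-3p^{-2}$, the runs on $\cC_E$ and $\cC_E^-$ coincide for all $E$ and, in case (a), all outputs satisfy \eqref{far}.

By Lemma~\ref{lemA}, some $E$ satisfies $\pi(E-1\le f\le E)\ge1/(3p)$. For this $E$,
\[
\vol(\cC_E)\ge\frac{e^{E-1}Z}{3p},\qquad
\vol(\cC_E\setminus\cA)\le e^{E-p/50}Z,\qquad
\vol(\cC_E^-)\le e^EZ^-\le e^{E-p/50}Z .
\]
The uniform law on $\cC_E$ thus gives $\cA$ a mass at least $1-e^{-p/60}$, which proves (a). The volumes of $\cC_E$ and $\cC_E^-$ differ by a factor at least $e^{p/60}$, which proves (b) as before.\qed

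\subsection{Proofs of lemmas}

\begin{proof}[Proof of Lemma~\ref{lemA}]
By convexity, $f_i(\theta/2)\le f_i(\theta)/2$, so $\int e^{-f_i/2}\le2^p\int e^{-f_i}$. Therefore, for every $i$,
\begin{equation}\label{tail}
\int_{\{f_i>2p\}}e^{-f_i}\le e^{-p}\int e^{-f_i/2}\le e^{-p/4}\int e^{-f_i}.
\end{equation}
This proves the first claim. From now on we work on $\Omega$.

\emph{Reduction to quadratic functions.} For a probability vector $w$, set
\[
\Sigma_w=I+\sum_jw_jA_j,\qquad z_w=\sum_jw_jz_j=s\sum_{j=1}^nt_jv_j,
\]
\[
q_w(\theta)=\tfrac12(\theta-z_w)^\top\Sigma_w^{-1}(\theta-z_w)+b\sum_jjw_j .
\]
The function $q_w$ is the conjugate of $\sum_jw_j\varphi_j$. Hence $F_n\le q_w$ for every $w$.

Conversely, suppose that $f_i(\theta)\le2p$. Then $\|\theta\|\le2r$. As $F_i$ is nonnegative with a $1$-Lipschitz gradient, $y=\nabla F_i(\theta)$ satisfies $\|y\|^2\le2F_i(\theta)\le4p$. So $y$ is interior to $B$, and \eqref{kkt} reads $\theta=z_w+\Sigma_wy$. For this $w$, which is supported on $\{0,\dots,i\}$, we get
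\begin{equation}\label{rep}
F_i(\theta)=q_w(\theta),\qquad\|\theta-z_w\|^2\le2\|\Sigma_w\|\,q_w(\theta)\le Cnp .
\end{equation}

\emph{Lower bound on $Z$.} Let $Z_\circ=\int e^{-\|\theta\|^2/2}d\theta$, and take $w$ uniform on $\{1,\dots,n\}$. The matrix $\Sigma_w-I$ then has $nd$ eigenvalues at least $p/(4nd)\ge4$. By Jensen's inequality under the Gaussian law with mean $z_w$ and covariance $\Sigma_w$,
\begin{align}
\log(Z/Z_\circ)&\ge\tfrac12\log\det\Sigma_w-bn-\tfrac m2\big(\|z_w\|^2+\tr\Sigma_w\big)\notag\\
&\ge\frac{\log5}{34}\,p-\frac p{1000}-\frac p{1000}\ \ge\ 0.045\,p .\label{low}
\end{align}

\emph{Weights on early indices carry little mass.} Let $J=n/32$, and let $\mathcal W$ be the set of probability vectors with $t_J\le1/100$. The matrix $P=\sum_{j<J}w_jA_j$ has rank at most $p/512$ and trace at most $2p$. By concavity of $\log\det$, every $w\in\mathcal W$ satisfies
\[
\log\det\Sigma_w\le\log\det(I+P)+\sum_{j\ge J}w_j\tr A_j\le\frac p{512}\log1025+\frac p{50}\le0.034\,p .
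\]
Thus $\int e^{-q_w}\le Z_\circ e^{0.017p}$.

For $\|\theta\|\le2r$, \eqref{norms} shows that the partial derivatives of $w\mapsto q_w(\theta)$ are bounded by $Cn^3p\le p^3$. The set $\mathcal W$ has a $p^{-3}$-net for the $\ell_1$ norm with at most $(3p^3)^{n+1}\le e^{p/1000}$ points. Let $S_i$ be the set of $\theta$ such that $f_i(\theta)\le2p$ and $F_i(\theta)=q_w(\theta)$ for some $w\in\mathcal W$. Summing over the net, we get
\begin{equation}\label{up}
\int_{S_i}e^{-f_i}\le Z_\circ e^{0.02p}.
\end{equation}
For $i=n/64$, the weights in \eqref{rep} have $t_J=0$, so $S_i=\{f^-\le2p\}$. Then \eqref{tail}, \eqref{low} and \eqref{up} give $Z^-\le2e^{-0.025p}Z\le e^{-p/50}Z$.

\emph{The remaining points lie in $\cA$.} For $i=n$, the same three bounds show that $\{f\le2p\}\setminus S_n$ has $\pi$-measure at least $1-e^{-p/50}$. Let $\theta$ belong to this set, and let $w$ be as in \eqref{rep}. Then $t_j>1/100$ for all $j\le J$. With $u=\sum_{n/64<j\le J}v_j$, the bound on $V^\top V$ gives $\|u\|\le\sqrt{pn}$ and
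\[
u^\top z_w\ge sp\Big(\frac n{6400}-10^{-4}\sqrt{\frac n{64}}\sqrt n\Big)\ge10^{-4}spn .
\]
Since $r=s\sqrt{2000pn}$, we get $e^\top z_w\ge2\cdot10^{-6}r$. By \eqref{rep}, $\|\theta-z_w\|\le Cr/\sqrt n\le10^{-6}r$. Hence $\theta\in\cA$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemB}]
Let $\theta_g$ minimize $f+g$, let $y_g=\nabla F_n(\theta_g)$, and let $w$ be given by \eqref{kkt}. Define
\[
\Gamma(y)=\max_\theta\big\{-\theta^\top y-g(\theta)-\tfrac m2\|\theta\|^2\big\}.
\]
As $g$ is admissible, $\Gamma$ is finite, convex and differentiable. The optimality of $\theta_g$ means that $\nabla\Gamma(y_g)=-\theta_g$. By \eqref{kkt},
\begin{equation}\label{dual}
y_g\ \text{ minimizes }\ \Gamma+\sum_lw_l\varphi_l\ \text{ over }B .
\end{equation}
Set $\epsilon=n^{-4}$. We will prove that on $\Omega$, outside an event of probability at most $p^6e^{-\Lambda}$, every $j\in\{i+2,\dots,n\}$ satisfies
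\begin{equation}\label{key}
w_{j-1}\le t_j+\epsilon\quad\Longrightarrow\quad\varphi_j(y_g)<\varphi_{j-1}(y_g).
\end{equation}

\emph{Step 1: \eqref{key} implies the lemma.} Suppose that $j\ge i+2$ is active at $y_g$. By \eqref{key}, $w_{j-1}>t_j+\epsilon$. So $j-1$ is active too, and $t_{j-1}>2t_j+\epsilon$. By induction, $1\ge t_{i+1}>2^{j-i-2}\epsilon$, whence $j\le i+\ell$.

It follows that, for every $k\ge i+\ell$, the functions $\max_{j\le k}\varphi_j$ and $\max_{j\le n}\varphi_j$ agree on an open neighborhood of $y_g$. For $\theta$ close to $\theta_g$, the point $\nabla F_n(\theta)$ lies in this neighborhood. It is then a local, hence global, maximizer of the concave problem that defines $F_k(\theta)$. So $f_k=f$ near $\theta_g$. As $f_k+g$ is strongly convex, $\theta_g$ is also its minimizer, and the two answers coincide.

\emph{Step 2: reduction to four weights.} Fix $j\ge i+2$ and condition on all the Gaussian variables except $v_j$, $G_{j-1}$ and $G_j$. This fixes $\Gamma$. For a probability vector $\alpha=(\alpha_-,\alpha_{j-1},\alpha_j,\alpha_+)$, set
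\[
L_\alpha=\Gamma+\alpha_-\max_{l<j-1}\varphi_l+\alpha_{j-1}\varphi_{j-1}+\alpha_j\varphi_j+\alpha_+\max_{l>j}\varphi_l .
\]
If $j=n$, the last term is absent and $\alpha_+=0$. Let $y_\alpha$ be the minimizer of $L_\alpha$ over $B$.

Suppose that $\alpha$ is obtained by summing the entries of $w$ over the four groups of indices. Then $L_\alpha$ dominates the function in \eqref{dual}, with equality at $y_g$ because $w$ is supported on active indices. For this random $\alpha$, we thus have $y_\alpha=y_g$.

Write $Q_l(y)=\frac12(y^\top A_ly-\|y\|^2)$ and $\tau=\alpha_j+\alpha_+$. Then
\begin{align}
L_\alpha(y)&=H(y)+\tau s\,v_j^\top y+\alpha_{j-1}Q_{j-1}(y)+\alpha_jQ_j(y),\label{split}\\
\varphi_j(y)-\varphi_{j-1}(y)&=s\,v_j^\top y+Q_j(y)-Q_{j-1}(y)-b,\label{diff}
\end{align}
where $H$ is continuous, strongly convex, and does not depend on $(v_j,G_{j-1},G_j)$.

\emph{Step 3: deterministic weights.} Fix $\alpha$ with $\alpha_{j-1}\le\tau$. We claim that, with probability at least $1-C\sqrt p\,e^{-\Lambda}$,
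\begin{equation}\label{fixed}
\varphi_j(y_\alpha)-\varphi_{j-1}(y_\alpha)\le-b/2 .
\end{equation}

Set $\Delta=2s\rho\sqrt\Lambda=6C_0\rho^2\sqrt{\Lambda/d}$. By \eqref{size}, $\Delta\le b/14$ and $\Lambda\le d$. If $y\in B$ is independent of $G_l$, then, given $y$, the variable $Q_l(y)$ has the law of $\frac12\|y\|^2(\chi^2_d/d-1)$. The usual chi-square tail bound gives
\begin{equation}\label{chi}
|Q_l(y)|\le\Delta\quad\text{with probability at least }1-2e^{-\Lambda}.
\end{equation}
If $\tau=0$, then $y_\alpha$ is deterministic. With the required probability, each of the first three terms in \eqref{diff} is then at most $\Delta$, and \eqref{fixed} follows. Assume from now on that $\tau>0$.

We first bound $Q_j(y_\alpha)$ from above. Let $y''$ minimize $L_\alpha-\alpha_jQ_j$ over $B$. It is independent of $G_j$. If $\alpha_j=0$, then $y_\alpha=y''$. Otherwise, adding the inequalities that express the optimality of $y_\alpha$ and of $y''$ gives $Q_j(y_\alpha)\le Q_j(y'')$. In both cases, \eqref{chi} shows that, with probability at least $1-2e^{-\Lambda}$,
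\begin{equation}\label{upper}
Q_j(y_\alpha)\le\Delta .
\end{equation}

The term $-Q_{j-1}(y_\alpha)$ can be large. We show that $s\,v_j^\top y_\alpha$ then compensates for it. Consider the Gaussian width of $\{y\in B:H(y)\le h\}$ as a function of $h\ge\min_BH$. It is nondecreasing, concave and right-continuous, hence continuous, and it takes values in $[0,\rho\sqrt p]$. We can therefore choose levels
\[
\min_BH=h_0<h_1<\dots<h_k=\max_BH,\qquad k\le\sqrt p+1,
\]
such that the sets $U_a=\{y\in B:H(y)\le h_a\}$ satisfy $\mathsf w(U_{a+1})\le\mathsf w(U_a)+\rho$.

Let $y'_a$ minimize $v_j^\top y$ over $U_a$. It is independent of $G_{j-1}$ and $G_j$. With probability at least $1-C\sqrt p\,e^{-\Lambda}$, the following hold for all $a<k$ and $l\in\{j-1,j\}$:
\begin{equation}\label{three}
s\,v_j^\top y'_a\le-s\,\mathsf w(U_a)+\Delta,\qquad
Q_l(y'_a)\le\Delta,\qquad
\min_{U_{a+1}}Q_l\ge-\frac s3\,\mathsf w(U_a)-\Delta .
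\end{equation}
The first inequality is Gaussian concentration for a $\rho$-Lipschitz function of $v_j$. The second is \eqref{chi}. The third follows from \eqref{dev}, the identity $C_0\rho/\sqrt d=s/3$, and the elementary bound
\[
Q_l(y)\ge\frac{\|y\|}{\sqrt d}\big(\|G_l^\top y\|-\sqrt d\,\|y\|\big).
\]

Choose $a$ with $h_a\le H(y_\alpha)\le h_{a+1}$, and write $W=\mathsf w(U_a)$. We have $L_\alpha(y_\alpha)\le L_\alpha(y'_a)$ and $H(y'_a)\le H(y_\alpha)$. Both $\alpha_{j-1}$ and $\alpha_j$ are at most $\tau$. So \eqref{split} and \eqref{three} give
\begin{align*}
\tau s\,v_j^\top y_\alpha
&\le\tau s\,v_j^\top y'_a+\sum_{l\in\{j-1,j\}}\alpha_l\big(Q_l(y'_a)-Q_l(y_\alpha)\big)\\
&\le\tau(-sW+\Delta)+2\tau\Big(\frac s3W+2\Delta\Big).
\end{align*}
Hence $s\,v_j^\top y_\alpha\le-sW/3+5\Delta$. We insert this bound, \eqref{upper}, and the last inequality of \eqref{three} into \eqref{diff}. The width cancels:
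\[
\varphi_j(y_\alpha)-\varphi_{j-1}(y_\alpha)
\le\Big(-\frac s3W+5\Delta\Big)+\Delta+\Big(\frac s3W+\Delta\Big)-b
=7\Delta-b\le-\frac b2 .
\]
This proves \eqref{fixed}.

\emph{Step 4: random weights.} For each $j$, take an $\epsilon$-net, for the $\ell_1$ norm, of the set of $\alpha$ with $\alpha_{j-1}\le\alpha_j+\alpha_+$. It has at most $Cn^{12}$ points. Inequality \eqref{fixed} holds for all $j$ and all points of these nets, outside an event of probability at most $Cn^{13}\sqrt p\,e^{-\Lambda}\le p^6e^{-\Lambda}$.

Suppose that $w_{j-1}\le t_j+\epsilon$, and let $\alpha$ be obtained from $w$ as in Step~2. Moving a mass at most $\epsilon$ from $\alpha_{j-1}$ to $\alpha_-$ shows that some net point $\alpha'$ satisfies $\|\alpha-\alpha'\|_1\le3\epsilon$. On $\Omega$, by \eqref{norms}, every $\varphi_l$ is $\lambda$-Lipschitz on $B$ with $\lambda=Cn\sqrt p$. Thus $L_\alpha-L_{\alpha'}$ is $3\epsilon\lambda$-Lipschitz on $B$. Both functions are $1$-strongly convex, so $\|y_\alpha-y_{\alpha'}\|\le3\epsilon\lambda$. Since $y_\alpha=y_g$,
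\[
\varphi_j(y_g)-\varphi_{j-1}(y_g)\le-\frac b2+6\epsilon\lambda^2\le-\frac p{2000\,n}+\frac{Cp}{n^2}<0 .
\]
This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemC}]
Fix the internal randomness. Consider an auxiliary run in which the calls of round $k$ are answered using $f_{k\ell}$, and which is stopped if it would exceed $N$ calls or $K$ rounds. The calls of round $k$ in this run are $\mathscr F_{(k-1)\ell}$-measurable. Apply Lemma~\ref{lemB} to each of them, and recall that $K\ell\le n/64$. On $\Omega$, outside an event of probability at most $Np^6e^{-\Lambda}\le p^{-2}$, every answer in the auxiliary run is also the answer for $f$ and for $f^-$. By induction on the rounds, the three runs then coincide. The complement of $\Omega$ has probability at most $p^{-2}$, which completes the proof.
\end{proof}

\end{document}
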